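\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{pr}[subsubsection]{Proposition}
\newtheorem{lm}[subsubsection]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[subsubsection]{Definition}
\newtheorem{rem}[subsubsection]{Remark}
\newtheorem{ex}[subsubsection]{Example}
\numberwithin{equation}{section}

\newcommand{\nc}{\newcommand}
\nc{\on}{\operatorname}
\nc{\wt}{\widetilde}
\nc{\BA}{\mathbf A}\nc{\BB}{\mathbf B}\nc{\BC}{\mathbf C}\nc{\BD}{\mathbf D}
\nc{\BE}{\mathbf E}\nc{\BF}{\mathbf F}\nc{\BH}{\mathbf H}\nc{\BK}{\mathbf K}
\nc{\BM}{\mathbf M}\nc{\BN}{\mathbf N}\nc{\BP}{\mathbf P}\nc{\BQ}{\mathbf Q}
\nc{\BR}{\mathbf R}\nc{\BT}{\mathbf T}\nc{\BY}{\mathbf Y}\nc{\BZ}{\mathbf Z}
\nc{\cE}{\mathcal E}\nc{\cF}{\mathcal F}\nc{\cG}{\mathcal G}\nc{\cI}{\mathcal I}
\nc{\cO}{\mathcal O}\nc{\cT}{\mathcal T}\nc{\cV}{\mathcal V}
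\nc{\bG}{\mathbb G}\nc{\sfe}{\mathsf e}\nc{\one}{\mathbf 1}
\nc{\tD}{\wt{\BD}}
\nc{\Rep}{\on{Rep}}\nc{\QCoh}{\on{QCoh}}\nc{\Vect}{\on{Vect}}\nc{\Shv}{\on{Shv}}
\nc{\Ran}{\on{Ran}}\nc{\Hom}{\on{Hom}}\nc{\Fun}{\on{Fun}}\nc{\Sym}{\on{Sym}}
\nc{\uFun}{\underline{\on{Fun}}}\nc{\FactFun}{\on{FactFun}}
\nc{\uFactFun}{\underline{\on{FactFun}}}
\nc{\coHom}{\on{coHom}}\nc{\Hk}{\on{Hk}}\nc{\Op}{\on{Op}}\nc{\Tot}{\on{Tot}}
\nc{\LS}{\on{LS}}\nc{\GL}{\on{GL}}\nc{\red}{\on{red}}
\nc{\LSr}{\LS^{\on{restr}}_G(D^\circ)}
\nc{\Fact}{\mathbf{Fact}^{\on{restr}}}
\nc{\ModCat}{\text{-}\mathbf{ModCat}}
\nc{\FactModCat}{\text{-}\mathbf{FactModCat}}
\nc{\Mod}{\text{-}\mathrm{mod}}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title[Restricted variation and lisse factorization modules]
{Local systems with restricted variation and lisse factorization module categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

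\begin{abstract}
Bogdanova embedded module categories over the stack of de Rham $G$-local systems with restricted variation on the formal punctured disc into factorization module categories over $\Rep(G)$. We determine the essential image. It consists of the tight module categories whose Hecke functors extend, in a locally acyclic way, to a real blow-up of the curve. The resulting equivalence also holds for Betti sheaves, for $\ell$-adic sheaves in any characteristic, and for every affine algebraic group $G$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Fix an algebraically closed field $k$, a smooth affine curve $X$ over $k$ and a closed point $x\in X$. Put $U=X\setminus x$, and let $D^\circ$ be the formal punctured disc at $x$. We work in one of three contexts, each with an algebraically closed coefficient field $\sfe$ of characteristic zero: Betti ($k=\mathbb C$), de Rham ($\sfe=k$), or \'etale ($\sfe=\overline{\mathbb Q}_\ell$, with $\ell\neq\on{char}k$). Let $G$ be an affine algebraic group over $\sfe$.

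\subsubsection{Spectral decomposition}
Suppose that $G$ is dual to a reductive group. Restricted local geometric Langlands (see \cite[\S2]{G2}) predicts that a restricted categorical representation of the loop group of the latter is acted on by $\QCoh(\LSr)$. Here $\LSr$ is the stack of local systems with restricted variation. Fusion and the geometric Satake functor supply a structure of another kind, a factorization module category over $\Rep(G)$ at $x$. To construct the spectral action one has to compare the two.

\subsubsection{Earlier work}
In the de Rham context, for connected reductive $G$, Bogdanova \cite{B} constructed a fully faithful functor
\begin{equation}\label{e:intro}
\Fact:\QCoh(\LSr)\ModCat\to\Rep(G)\FactModCat.
\end{equation}
The formal neighbourhood of the regular local systems is treated in \cite[Appendix G]{GLC}. The automorphic counterpart of \eqref{e:intro} is the main theorem of \cite{CFGY}.

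Full faithfulness shows that a spectral action is unique, but it does not say when one exists. Moreover, arithmetic applications require $\ell$-adic sheaves, for which \cite{B} studies the stack but does not prove the embedding. This paper addresses both points.

\subsection{Statement of the result}

\subsubsection{Lisse module categories}
A factorization module category $\BC$ consists of categories $\BC_I$ over the powers $X^I$. Its \emph{core} is $\BC_x=\BC_\emptyset$. Over $U^I$, factorization gives the Hecke functor
\[
h_I^\circ:\Rep(G)^{\otimes I}\otimes\BC_x\to\BC_I|_{U^I}.
\]
In \S\ref{ss:blowup} we define a category $\tD$ of sheaves on the ``real blow-up'' of $X$ at $x$. It is the usual category of sheaves over $U$, and its fiber at $x$ consists of the lisse sheaves on $D^\circ$. Let $\wt\BC_I$ be the base change of $\BC_I$ to $\tD^{\otimes I}$. We call $\BC$ \emph{lisse} if
\begin{itemize}
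\item it is tight, i.e.\ its unit functors have linear continuous right adjoints, and
\item each $h_I^\circ$ extends to a locally acyclic functor with values in $\wt\BC_I$.
\end{itemize}
Such an extension is unique, so this is a property of $\BC$ and no coherence data have to be supplied. The precise definition is \ref{d:lisse}.

\begin{thm}\label{t:intro}
In each of the three contexts, and for every affine algebraic group $G$, there is an equivalence of $(\infty,2)$-categories
\[
\Fact:\QCoh(\LSr)\ModCat\xrightarrow{\ \sim\ }\Rep(G)\FactModCat^{\on{lisse}}
\]
onto the full subcategory of lisse factorization module categories. The inverse sends $\BC$ to its core, with the action given by nearby cycles.
\end{thm}

In the setting of \cite{B} the functor is \eqref{e:intro}; see \S\ref{sss:compare}. Neither condition in the definition of ``lisse'' holds automatically; in particular \eqref{e:intro} is never essentially surjective (Examples \ref{ex:1} and \ref{ex:2}). We prove the theorem with $\Rep(G)$ replaced by any rigid symmetric monoidal category (Theorem \ref{t:main}).

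We do not treat the unrestricted de Rham stack, for which full faithfulness is conjectured in \cite{B,CFGY}. Nor do we verify the criterion for loop group representations.

\subsection{Motivation}

\subsubsection{}
In topology, $\mathbb E_2$-modules over $\Rep(G)$ are the same as modules over its factorization homology along a circle. This is an equivalence, and not just an embedding, because local constancy is part of the definition of an $\mathbb E_2$-module. The algebro-geometric definition has no such requirement. Lisseness supplies it.

\subsubsection{}
The criterion has two antecedents. Globally, an action of $\QCoh(\LS_G^{\on{restr}}(X))$ comes from Hecke functors that are lisse along the curve \cite{AGKRRV}. Locally, Gaitsgory \cite{G1} obtained central functors as nearby cycles of Hecke functors. Local acyclicity for sheaves of categories is used here as in Raskin's work \cite{R2}.

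\subsection{Outline of the argument}
Write $\BB=\QCoh(\LSr)$. The functor is $\BM\mapsto\BP\otimes_\BB\BM$ for a certain bimodule $\BP$. Following \cite{B}, we build $\BP$ from Katz's extension of local systems from $D^\circ$ to $\bG_m$. The main point is that for lisse $\BC$, evaluation on the unit object
\[
\beta:\FactFun(\BP,\BC)\to\BC_x
\]
is an equivalence. This is proved in three steps.

First, factorization functors $\BP\to\BC$ are identified with compatible families of functors $\Rep(G)^{\otimes I}\to\wt\BC_I$. Second, locally acyclic extensions are unique, so the extended Hecke functors form such a family. This gives a fully faithful left adjoint of $\beta$. Third, the image of this adjoint is stable under $\BB$. Since $\BB$ is generated by dualizable objects, $\beta$ is then conservative. The main theorem of \cite{B} is not used.

\subsection{Notation and conventions}

\subsubsection{The curve}
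The problem is local, and we assume throughout that $X$ carries a function $t$ with a simple zero at $x$ and no other zeros. We write $j:U\to X$ and $i:x\to X$ for the embeddings.

\subsubsection{Categories}
Let $\Shv(S)$ be the DG category of D-modules, or of ind-constructible sheaves, on a separated scheme $S$ of finite type. In the de Rham context put $\cV=\on{DGCat}$ and $\BN(S)=\BN\otimes\Shv(S)$. In the other contexts the categorical K\"unneth formula fails, and we take for $\cV$ the $2$-category $\on{AGCat}$ of \cite{GRV}; its definition applies to Betti sheaves without change. An object $\BN$ of it is a family of DG categories $\BN(S)$ on which the kernels $\Shv(S\times S')$ act.

From now on \emph{category} and \emph{functor} mean object and $1$-morphism of $\cV$, and $\BB\ModCat$ means modules in $\cV$. It contains the usual DG module categories as a full subcategory. We write $\Fun$ for the DG category of functors and $\uFun$ for the internal Hom. An \emph{object} of $\BN$ is an object of some $\BN(S)$. We use only the following formal properties.
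\begin{itemize}
\item[(V1)] $\cV$ is closed symmetric monoidal and has limits and colimits. Limits, colimits and equivalences are computed on the values $\BN(S)$. The embedding $\on{DGCat}\to\cV$ preserves colimits and tensor products. If functors $g,g'$ satisfy $\Hom(g(c),g'(c'))=0$ for all objects $c,c'$, then $\Hom(g,g')=0$.
\item[(V2)] There are commutative algebras $\BD(S)$ with $\BD(S)(S')=\Shv(S\times S')$. They have $!$-pullbacks, $*$-pushforwards, recollements, and the usual adjunctions for finite maps and open embeddings. For schemes $S',S''$ over $S$, the $\BD(S)$-module $\BD(S')$ is self-dual and $\BD(S')\otimes_{\BD(S)}\BD(S'')=\BD(S'\times_SS'')$.
\item[(V3)] For a constructible (or holonomic) complex $\cG$ on $S$, the functor $\cG:\Vect\to\BD(S)$ has the right adjoint $C^\bullet(S,\mathbb D\cG\otimes^!-)$.
\end{itemize}
Restriction always means $!$-restriction. An object is \emph{supported} on a closed subset if its restriction to the complement vanishes. By (V3), for constructible $\cG$ on $U$ and any object $c$ of any $\BT$, the object $c\boxtimes j_!\cG$ is left orthogonal to the objects supported at $x$.

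\subsubsection{Adjoints}
A symmetric monoidal DG category is \emph{rigid} if it is compactly generated and its compact objects are the dualizable ones. A functor between modules over a commutative algebra is \emph{strong} if it has a linear right adjoint. Strong functors are stable under composition, tensor products and base change.

\begin{lm}\label{l:adj}
\begin{enumerate}
\item[(a)] If the transition functors of a diagram are strong, so are the insertions into its colimit. A linear functor out of this colimit is strong if its restrictions to the terms are.
\item[(b)] A linear functor into a limit has a linear left adjoint if its components do. A linear functor into a finite limit is strong if its components are.
\item[(c)] The action functor $\BA\otimes\BN\to\BN$ of a rigid category $\BA$ is strong.
\item[(d)] A $\BD(S)$-linear functor with a linear left or right adjoint is an equivalence if it is one over each stratum of a finite stratification of $S$.
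\end{enumerate}
\end{lm}

\begin{proof}
In (a) the colimit is the limit along the right adjoints \cite[Ch.~1, \S2.5]{GR}. In (b) the adjoint is the colimit, respectively the finite limit, of the adjoints of the components. Part (c) is \cite[Ch.~1, \S9.3]{GR}. In (d) the unit and the counit can be tested on the strata.
\end{proof}

\subsection{Organization of the paper}
Section \ref{s:prelim} recalls factorization structures. Section \ref{s:statement} defines lisse module categories and the functor, and states the general theorem. Section \ref{s:red} establishes the universal property of $\BP$, and Section \ref{s:proof} proves the theorem. Appendix \ref{a:blowup} contains the proofs concerning the blow-up. Appendix \ref{a:LS} identifies the spectral category with $\QCoh(\LSr)$.

\section{Preliminaries on factorization structures}\label{s:prelim}

The material of this section is standard; see \cite{R1}, \cite[\S2]{B} and \cite[\S8.2]{AGKRRV}. We fix a rigid symmetric monoidal category $\BA$.

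\subsection{Factorization module categories}

\subsubsection{Crystals and systems}
Test schemes $S$ are reduced, affine and of finite type. Let $\Ran(S)$ be the poset of closed subsets $\Gamma\subset S\times X$ that are finite unions of graphs of maps $S\to X$. The conditions $\Gamma\subset S\times U$ and $\Gamma\supset S\times x$ define $\Ran_U$ and $\Ran_x$.

A \emph{crystal} $\BC$ on one of these assigns to $\Gamma$ a $\BD(S)$-module $\BC_\Gamma$, compatibly with base change. To an inclusion it assigns a linear \emph{unit functor} $\BC_\Gamma\to\BC_{\Gamma'}$. (One usually works with finite subsets of $X(S)$. By descent for closed covers, a crystal inverts the inclusions that do not change $\Gamma$, so the two conventions agree.)

For a finite set $I$ let $\BC_I$ be the value at the tautological point. This point lies over $U^I$ in the case of $\Ran_U$, and over $X^I$, with $x$ added, in the case of $\Ran_x$. A \emph{system} over $X$ is any functor $I\mapsto\BN_I$ on finite sets with an action of $I\mapsto\BD(X^I)$; likewise over $U$. Thus a crystal has an underlying system.

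\subsubsection{Chiral operations}
Let $\BN^1,\dots,\BN^n$ be crystals on $\Ran_U$, and let $\BN^0,\BC$ be crystals on $\Ran_x$. Let $\Op(\BN^1,\dots,\BN^n,\BN^0;\BC)\in\cV$ classify natural families of linear functors
\[
\BN^1_{\Gamma_1}\otimes_{\BD(S)}\dots\otimes_{\BD(S)}\BN^n_{\Gamma_n}\otimes_{\BD(S)}\BN^0_{\Gamma_0}\to\BC_{\Gamma_0\cup\dots\cup\Gamma_n}|_{S_{\on{disj}}},
\]
where $S_{\on{disj}}$ is the open locus over which the $\Gamma_a$ are pairwise disjoint. Together with the analogous operations among crystals on $\Ran_U$, these form a colored operad.

A \emph{factorization category} is a commutative algebra in this operad whose operations are equivalences over the disjoint loci. A \emph{factorization module category} is a module with the same property. Factorization functors are maps of modules. Over a factorization category $\BN$ they are computed by the bar construction
\begin{equation}\label{e:bar}
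\uFactFun(\BC',\BC)=\Tot_n\Op(\underbrace{\BN,\dots,\BN}_{n},\BC';\BC).
\end{equation}
(Lax unital functors between modules over $\BN$ are automatically strict \cite[\S2.2]{B}.)

The same definitions, with tautological points only, make systems into an operad. Passing to the underlying system is a map of operads. A crystal or system of commutative algebras is canonically a commutative algebra in the operad: apply the unit functors and multiply. Maps of commutative algebras therefore give module structures and maps of modules.

\subsection{Commutative factorization categories}

\begin{lm}\label{l:comm}
Let $\BR$ be a commutative algebra, $\BQ$ a commutative $\BR\otimes\BD(X)$-algebra, and $\Gamma\in\Ran(S)$.
\begin{enumerate}
\item[(a)] There is a universal commutative $\BR\otimes\BD(S)$-algebra $\BQ_\Gamma$ with a map of $\BR\otimes\BD(X)$-algebras $\BQ\to\BQ_\Gamma\otimes_{\BD(S)}\BD(\Gamma)$. It commutes with base change, takes disjoint unions to tensor products, and is the pullback of $\BQ$ when $\Gamma$ is a single graph. We have
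\begin{equation}\label{e:colim}
\BQ_\Gamma=\colim_{K\to J}\ \BQ^{\otimes_\BR K}\otimes_{\BD(X^K)}\BD(\Gamma^J).
\end{equation}
Here the colimit is over twisted arrows of finite sets, and $\Gamma^J$ is the fiber power over $S$.
\item[(b)] Suppose that the unit and the multiplication of $\BQ$ are strong. Then the unit functors $\BQ_\Gamma\to\BQ_{\Gamma'}$ are strong over $\BR\otimes\BD(S)$. So is the functor $\BQ_\Gamma\to\BR\otimes\BD(S)$ induced by a strong algebra map $\BQ\to\BR\otimes\BD(X)$.
\end{enumerate}
\end{lm}

\begin{proof}
(a) For $\BQ=\Sym(\BN)$ the universal algebra is $\Sym(\BN\otimes_{\BD(X)}\BD(\Gamma))$, by the self-duality of $\BD(\Gamma)$. The colimit gives the same answer by the Yoneda lemma. Both constructions commute with sifted colimits in $\BQ$, which gives existence and \eqref{e:colim} in general. The other claims follow from the universal property.

(b) The transition functors in \eqref{e:colim} are composed of units, multiplications and pushforwards along finite maps, so they are strong. On each term, the two functors in question are composed of strong functors and an insertion. Apply Lemma \ref{l:adj}(a).
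\end{proof}

\subsubsection{}\label{sss:strata}
For $\BR=\Vect$ and $\BQ=\BA\otimes\BD(X)$ we obtain the factorization category $\Gamma\mapsto\BA_\Gamma$, also denoted by $\BA$. By Lemmas \ref{l:comm}(b) and \ref{l:adj}(c), the tautological functor $\BA^{\otimes I}\otimes\BD(U^I)\to\BA_I$ is strong.

Given $\Gamma\in\Ran_x(S)$, we can stratify $S$ so that over each stratum $Z$ the set $\Gamma$ is the disjoint union of $x$ and a set $J$ of graphs lying in $U$. A factorization $\BA$-module category then restricts to $\BA^{\otimes J}\otimes\BC_x\otimes\BD(Z)$. A factorization functor $F$ restricts to $\on{Id}\otimes F_x\otimes\on{Id}$.

\subsubsection{Hecke families}
For a commutative $\BD(S)$-algebra $\BE$ and a $\BD(S)$-module $\BY$ put
\[
\Hk(\BE;\BY)=\lim_{K\to J}\uFun(\BA^{\otimes K},\BY\otimes\BE^{\otimes J}),
\]
where the tensor products in the target are over $\BD(S)$. This is the category of families of functors $\BA^{\otimes K}\to\BY\otimes\BE^{\otimes K}$ natural in $K$.

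Suppose that $\BE$ is dualizable. Then there is a universal commutative $\BD(S)$-algebra $\coHom(\BA,\BE)$ with a symmetric monoidal functor $\BA\to\coHom(\BA,\BE)\otimes\BE$, and
\begin{equation}\label{e:cohom}
\coHom(\BA,\BE)=\colim_{K\to J}\BA^{\otimes K}\otimes(\BE^\vee)^{\otimes J},\qquad
\uFun_{\BD(S)}(\coHom(\BA,\BE),\BY)=\Hk(\BE;\BY).
\end{equation}
See \cite[\S8.2]{AGKRRV}; the proof is that of Lemma \ref{l:comm}(a). For example, $\BA_\Gamma=\coHom(\BA,\BD(\Gamma))$.

For arbitrary $\BE'$, the functor $K\mapsto(\BE\times\BE')^{\otimes K}$ is the right Kan extension of $(K_1,K_2)\mapsto\BE^{\otimes K_1}\otimes\BE'^{\otimes K_2}$ along disjoint union, and the same holds after tensoring with $\BY$. Hence, for dualizable $\BE$,
\begin{equation}\label{e:fubini}
\Hk(\BE\times\BE';\BY)=\uFun_{\BD(S)}(\coHom(\BA,\BE),\Hk(\BE';\BY)).
\end{equation}

\section{Statement of the result}\label{s:statement}

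\subsection{Lisse sheaves and the spectral category}

\subsubsection{}
Let $\BH$ be the ind-completion of the bounded derived category of finite rank local systems on $D^\circ$; it is denoted by $\on{QLisse}(D^\circ)$ in \cite{B}. We need three facts.
\begin{itemize}
\item[(H1)] Restriction from $\bG_m$ to $D^\circ$ has an exact tensor section. This is clear in the Betti context. In the other two it is \cite[Theorem 2.4.10]{K1} and \cite[Theorem 1.5.6]{K2}. We fix such a section, pull back along $t$ and tensor with $\omega_U$. This gives a symmetric monoidal functor $\kappa:\BH\to\BD(U)$.
\item[(H2)] $\BH=\Rep(H)$, where $H=H^{\red}\times\bG_a$ and $H^{\red}$ is pro-reductive.
\item[(H3)] For compact $L$, the natural map $\Hom_\BH(\one,L)\to(i^!j_!\kappa(L^\vee))^\vee$ is an isomorphism.
\end{itemize}
Fact (H2) is the Jordan decomposition in the Betti context, and follows from the Levelt--Turrittin theorem in the de Rham context \cite[\S3]{B}. In the \'etale context, let $\rho$ be a representation of the inertia group, and let $\tau$ lift a generator of its tame quotient. Wild inertia has finite image, so a power of $\rho(\tau)$ is central in the image of $\rho$. Hence the logarithm $N$ of the unipotent part of $\rho(\tau)$ commutes with $\rho$. Thus $\rho=\rho'\exp(t_\ell N)$, where $t_\ell$ is the $\ell$-adic tame character with $t_\ell(\tau)=1$ and $\rho'$ is semisimple. The assignment $\rho\mapsto(\rho',N)$ is the required equivalence.

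The target in (H3) is the cohomology of $D^\circ$ with coefficients in $L$. It is computed by the formal de Rham complex, or by $\tau-1$ acting on the wild invariants. So it lies in degrees $0$ and $1$, where it agrees with $\on{Ext}(\one,L)$.

\subsubsection{}
By (H2) the category $\BH$ is rigid. Its unit $\Vect\to\BH$ has a right t-exact left adjoint $C_\bullet=\Hom_\BH(\one,-)[1]$. The functors $\ell_L=C_\bullet(L\otimes-)$, for $L$ compact, are strong and generate $\BH^\vee$. Put
\[
\BB=\coHom(\BA,\BH).
\]
Let $V\mapsto\cE_V\in\BB\otimes\BH$ be the universal functor, and put $b_{V,L}=\ell_L(\cE_V)\in\BB$.

\begin{lm}\label{l:B}
\begin{enumerate}
\item[(a)] For compact $V$ and $L$ the objects $b_{V,L}$ are dualizable. They generate $\BB$ under tensor products and colimits.
\item[(b)] For a commutative algebra $R\in\BA$ we have $\coHom(R\Mod(\BA),\BH)=R^\natural\Mod(\BB)$ for a commutative algebra $R^\natural\in\BB$. The functor $R\mapsto R^\natural$ preserves colimits and sends $\Sym(V)$ to $\Sym(C_\bullet\cE_V)$.
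\item[(c)] The multiplication $\BB\otimes\BB\to\BB$ is strong.
\end{enumerate}
\end{lm}

\begin{proof}
(a) The object of $\BB$ underlying $\cE_V\otimes L$ is dualizable, and $b_{V,L}$ is the cone of an endomorphism of its $H^{\red}$-invariant summand. Generation follows from \eqref{e:cohom}.

(b) A symmetric monoidal functor $R\Mod(\BA)\to\BZ\otimes\BH$ is a symmetric monoidal functor $\BB\to\BZ$ together with an algebra map $\cE_R\to\one$ in $\BZ\otimes\BH$. The functor $\on{CAlg}(\BZ)\to\on{CAlg}(\BZ\otimes\BH)$ has a left adjoint. This adjoint sends $\Sym(m)$ to $\Sym(C_\bullet m)$, so it commutes with change of $\BZ$. Let $R^\natural$ be its value on $\cE_R$.

(c) By rigidity $\BA=R\Mod(\BA\otimes\BA)$ for a commutative algebra $R$. Apply (b), using $\coHom(\BA\otimes\BA,\BH)=\BB\otimes\BB$.
\end{proof}

\subsubsection{}
Recall from \cite{AGKRRV,B} that $\LSr$ sends an affine derived $\sfe$-scheme $S$ to the space of right t-exact symmetric monoidal functors $\Rep(G)\to\QCoh(S)\otimes\BH$. The following local analogue of the spectral decomposition theorem of \cite[\S8]{AGKRRV} is proved in Appendix \ref{a:LS}.

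\begin{pr}\label{p:LS}
For $\BA=\Rep(G)$ the tautological functor $\BB\to\QCoh(\LSr)$ is an equivalence.
\end{pr}

\subsection{The blow-up}\label{ss:blowup}
Put $\BK=\BH\otimes\BD(X)$ and $\BK_U=\BH\otimes\BD(U)$. Extend $\kappa$ linearly to $\BK_U$. Define $\tD$ to be the pushout of $\BK$-modules
\[
\BK\xleftarrow{\ j_*\ }\BK_U\xrightarrow{\ \kappa\ }\BD(U).
\]
The next proposition is proved in Appendix \ref{a:blowup}. Part (b) expresses the fact that a surface with boundary is locally homotopy equivalent to its interior.

\begin{pr}\label{p:blowup}
\begin{enumerate}
\item[(a)] $\tD$ is a commutative $\BK$-algebra, with $\tD|_U=\BD(U)$ and $\tD|_x=\BH$.
\item[(b)] For any object $c$ of any category $\BT$, the object $c\boxtimes\one$ of $\BT\otimes\tD$ is left orthogonal to the objects supported at $x$.
\item[(c)] The unit $p^!:\BD(X)\to\tD$ has a $\BD(X)$-linear left adjoint $p_!$.
\end{enumerate}
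\end{pr}

We write $q:\BH\to\tD$ for the structure functor. For a $\BD(X^I)$-module $\BN$ we put $\wt\BN=\BN\otimes_{\BD(X^I)}\tD^{\otimes I}$. The \emph{boundary} of $X^I$ is $X^I\setminus U^I$.

\subsection{Lisse module categories}

\begin{df}
Let $W\subset X^I$ be open, and let $g:\BT\to\wt\BN|_W$ be a functor.
\begin{itemize}
\item $g$ is \emph{locally acyclic} if its linear extension $\bar g:\BT\otimes\tD^{\otimes I}|_W\to\wt\BN|_W$ is strong over $\tD^{\otimes I}$.
\item $g$ is \emph{clean} if its values are left orthogonal to all objects supported on the boundary.
\end{itemize}
\end{df}

Cleanness is preserved by colimits, by precomposition with any functor, and by shrinking $W$.

\begin{lm}\label{l:clean}
A locally acyclic functor is clean. If $g$ is clean, then $\Hom(g,g')=\Hom(g|_{U^I},g'|_{U^I})$ for every $g'$.
\end{lm}

\begin{proof}
Let $n$ be supported on the boundary. Then $\Hom(g(c),n)=\Hom(c\boxtimes\one,\bar g^Rn)$. Since $\bar g^R$ is linear, the pushforward of $\bar g^Rn$ from $W$ to $X^I$ is supported on the boundary. It is thus a finite extension of objects supported on the coordinate hyperplanes, and Proposition \ref{p:blowup}(b) applies to each of them.

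For the second claim, the fiber of the map from $g'$ to the pushforward of $g'|_{U^I}$ is supported on the boundary. Apply (V1).
\end{proof}

For a factorization $\BA$-module category $\BC$, the Hecke functor is the composite
\[
h_I^\circ:\BA^{\otimes I}\otimes\BC_x\to\BA_I\otimes\BC_x\simeq\BC_I|_{U^I}.
\]

\begin{df}\label{d:lisse}
$\BC$ is \emph{lisse} if the following conditions hold.
\begin{itemize}
\item[(L1)] The unit functors $\BC_\Gamma\to\BC_{\Gamma'}$ are strong over $\BD(S)$.
\item[(L2)] Every $h_I^\circ$ extends to a locally acyclic functor $h_I:\BA^{\otimes I}\otimes\BC_x\to\wt\BC_I$.
\end{itemize}
\end{df}

By Lemma \ref{l:clean}, $h_I$ is unique when it exists.

\subsection{Construction of the functor}
Let $\Phi:\BA\otimes\BB\otimes\BD(U)\to\BB\otimes\BD(U)$ be the map of $\BB\otimes\BD(U)$-algebras given by $V\mapsto\kappa(\cE_V)$. It is strong by Lemma \ref{l:adj}(c). Put
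\begin{equation}\label{e:Q}
\BQ=(\BB\otimes\BD(X))\underset{\BB\otimes\BD(U)}{\times}(\BA\otimes\BB\otimes\BD(U)),
\end{equation}
and let $\Xi$ be the projection to the first factor. Then $\BQ|_U=\BA\otimes\BB\otimes\BD(U)$ and $\BQ|_x=\BB$.

\begin{lm}\label{l:Q}
The functor $\Xi$, the unit of $\BQ$ and the multiplication of $\BQ$ are strong over $\BB\otimes\BD(X)$. There is a symmetric monoidal functor $\eta:\BA\to\wt\BQ$ which is $V\mapsto V\boxtimes\one$ over $U$ and $V\mapsto\cE_V$ over $x$.
\end{lm}

\begin{proof}
The right adjoint of $\Xi$ sends $n$ to
\[
\bigl(n\times_{j_*j^!n}j_*\Phi\Phi^Rj^!n,\ \Phi^Rj^!n\bigr),
\]
which is linear in $n$. The components in \eqref{e:Q} of the unit and of the multiplication are composed of $\Xi$, $j^!$, $\Phi$, and the unit and multiplication of $\BA$. So they are strong by Lemma \ref{l:adj}(b).

For the same reason the natural functor
\[
\wt\BQ\to(\BB\otimes\tD)\times_{\BB\otimes\BD(U)}(\BA\otimes\BB\otimes\BD(U))
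\]
is strong. It is an equivalence over $U$ and over $x$, hence an equivalence. Put $\eta(V)=(q(\cE_V),V\boxtimes\one)$.
\end{proof}

\subsubsection{}
Apply Lemma \ref{l:comm} with $\BR=\BB$, and put $\BP_\Gamma=\BQ_\Gamma$ for $\Gamma\in\Ran_x$. For $\Gamma\in\Ran_U$ we have $\BQ_\Gamma=\BA_\Gamma\otimes\BB$. Hence $\BP$ is a factorization $\BA$-module category with core $\BB$ and a commuting action of $\BB$. Define
\[
\Fact(\BM)=\BP\otimes_\BB\BM.
\]
Put $\tD_\Gamma=\BD(\Gamma)\otimes_{\BD(X)}\tD$. The universal map of Lemma \ref{l:comm}, composed with $\eta$, gives symmetric monoidal functors
\[
\eta_\Gamma:\BA\to\BP_\Gamma\otimes_{\BD(S)}\tD_\Gamma,\qquad\eta_I:\BA^{\otimes I}\to\wt\BP_I.
\]
The second is obtained by restricting the first to the tautological graphs and multiplying.

\begin{lm}\label{l:necessary}
$\Fact(\BM)$ is lisse, with $h_I(V\boxtimes m)=\eta_I(V)\otimes m$.
\end{lm}

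\begin{proof}
Condition (L1) follows from Lemmas \ref{l:comm}(b) and \ref{l:Q}. The stated functor extends $h_I^\circ$. Its linear extension is a base change of a unit functor, followed by the action of the rigid category $\BA^{\otimes I}$ through $\eta_I$. So it is strong.
\end{proof}

\subsubsection{Comparison with Bogdanova's functor}\label{sss:compare}
Take the de Rham context, $G$ connected reductive, and $X=\mathbb A^1$, the case to which \cite{B} reduces. By \cite[Proposition 4.4.4]{B}, the bimodule defining \eqref{e:intro} is the factorization restriction along $\Phi$ of the constant module with core $\BB$.

The functors $\BP_\Gamma\to\BB\otimes\BD(S)$ induced by $\Xi$ intertwine $\Phi$. They are strong by Lemma \ref{l:comm}(b), and give the identity on cores. By the criterion in \cite[Appendix C.2]{B}, a factorization functor with these properties identifies its source with the factorization restriction of its target. So the two bimodules agree.

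\subsection{Main result}

\begin{thm}\label{t:main}
For every rigid symmetric monoidal category $\BA$, the functor
\[
\Fact:\coHom(\BA,\BH)\ModCat\to\BA\FactModCat
\]
is fully faithful, and its essential image consists of the lisse module categories. The core of $\Fact(\BM)$ is $\BM$. For compact $V$ and $L$,
\begin{equation}\label{e:nearby}
b_{V,L}\otimes m\simeq i^!j_!\bigl((V\otimes\kappa(L))\boxtimes m\bigr),
\end{equation}
where $j_!$ is computed in $\Fact(\BM)_{\{1\}}$.
\end{thm}

Together with Proposition \ref{p:LS}, this gives Theorem \ref{t:intro}.

\section{Reductions}\label{s:red}

In this section we describe the factorization functors from $\BP$ to an arbitrary module category. If $\tD$ were dualizable over $\BD(X)$, the description would follow from \eqref{e:cohom}. We do not assume this. Instead we use the marked point to produce a linear adjoint, which allows us to check the statement on strata.

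\subsection{Reduction to Hecke families}

\begin{pr}\label{p:pointwise}
For $\Gamma\in\Ran_x(S)$ and any $\BD(S)$-module $\BY$, composition with the tensor powers of $\eta_\Gamma$ is an equivalence
\[
\gamma:\uFun_{\BD(S)}(\BP_\Gamma,\BY)\to\Hk(\tD_\Gamma;\BY).
\]
\end{pr}

\begin{proof}
Write $\BE=\tD_\Gamma$. Both sides commute with base change along $S'\to S$, because $\BD(S')$ is dualizable over $\BD(S)$. Over a stratum $Z$ as in \S\ref{sss:strata}, the algebra $\BE$ becomes $\BD(Z)\otimes(\BH\times\Vect^J)$, which is dualizable. There $\eta_\Gamma$ identifies $\BP_\Gamma=\BB\otimes\BA^{\otimes J}\otimes\BD(Z)$ with $\coHom(\BA,\BE)$. So $\gamma$ is an equivalence over the strata, by \eqref{e:cohom}. By Lemma \ref{l:adj}(d) it remains to find a linear left adjoint of $\gamma$.

Restriction to $x$ is an algebra map $\BE\to\BH_S:=\BH\otimes\BD(S)$. It makes $\BE$ the totalization of the split cosimplicial algebra $[n]\mapsto\BE\times\BH_S^{\times(n+1)}$. Every functor preserves split totalizations, so \eqref{e:fubini} gives
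\[
\Hk(\BE;\BY)=\Tot_n\lim_{K\to J}\uFun(\BB^{\otimes(n+1)}\otimes\BA^{\otimes K},\BY\otimes\BE^{\otimes J}).
\]
By Lemma \ref{l:adj}(b) it suffices to treat each component of $\gamma$.

The restriction of $\eta_\Gamma$ to $x$ is the functor classified by the unit $\BB\to\BP_\Gamma$. Therefore the component is the composite
\begin{align*}
\uFun_{\BD(S)}(\BP_\Gamma,\BY)
&\to\uFun_{\BD(S)}(\BP_\Gamma,\BY\otimes\BE^{\otimes J})
=\uFun_{\BE^{\otimes J}}(\BP_\Gamma\otimes\BE^{\otimes J},\BY\otimes\BE^{\otimes J})\\
&\xrightarrow{-\circ\mu}\uFun_{\BE^{\otimes J}}(\BB^{\otimes(n+1)}\otimes\BA^{\otimes K}\otimes\BE^{\otimes J},\BY\otimes\BE^{\otimes J}).
\end{align*}
The first arrow is induced by the unit $\BD(S)\to\BE^{\otimes J}$. This unit has a linear left adjoint, built from $p_!$ and pushforward along the finite map $\Gamma^J\to S$.

The functor $\mu$ is composed of the multiplication $\BB^{\otimes(n+1)}\to\BB$, the unit $\BB\otimes\BE^{\otimes J}\to\BP_\Gamma\otimes\BE^{\otimes J}$, and the action of $\BA^{\otimes K}$. These are strong by Lemmas \ref{l:B}(c), \ref{l:comm}(b) and \ref{l:adj}(c). Hence $-\circ\mu$ has the linear left adjoint $-\circ\mu^R$.
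\end{proof}

\subsection{Reduction to systems}
Let $\BF$ be the system $I\mapsto\BA^{\otimes I}\otimes\BD(X^I)$, and $\BF^\circ$ its restriction to $U$. Then $\BF^\circ$ is a commutative algebra in the operad of systems, it maps to $\BA$, and $\BF$ is a module over it. Since $\tD|_U=\BD(U)$, the system $\wt\BC$ is also an $\BF^\circ$-module, for every factorization $\BA$-module category $\BC$. The functors $\eta_I$ form a map of modules $\eta:\BF\to\wt\BP$.

\begin{pr}\label{p:universal}
For every factorization $\BA$-module category $\BC$, the assignment $F\mapsto\wt F\circ\eta$ is an equivalence from $\uFactFun(\BP,\BC)$ to the category of $\BF^\circ$-module maps $\BF\to\wt\BC$.
\end{pr}

\begin{proof}
By \eqref{e:bar} it suffices to prove that
\begin{equation}\label{e:op}
\Op(\BA,\dots,\BA,\BP;\BC)\to\Op(\BF^\circ,\dots,\BF^\circ,\BF;\wt\BC)
\end{equation}
is an equivalence for each $n$. Write $\Gamma=(\Gamma_0,\dots,\Gamma_n)$ and $\BC[\Gamma]=\BC_{\cup\Gamma_a}|_{S_{\on{disj}}}$. Let $\cI$ be the category of triples $(S,\Gamma\subset\Gamma')$. A morphism in $\cI$ changes the base, shrinks $\Gamma$ and enlarges $\Gamma'$. The source of \eqref{e:op} is
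\[
\lim_{\cI}\uFun_{\BD(S)}(\BA_{\Gamma_1}\otimes\dots\otimes\BA_{\Gamma_n}\otimes\BP_{\Gamma_0},\BC[\Gamma']).
\]
Apply Proposition \ref{p:pointwise} to $\BP_{\Gamma_0}$ and \eqref{e:cohom} to the other factors, and exchange the limits. With $K=\sqcup K_a$, we obtain
\[
\lim_{(K_a\to J_a)_a}\uFun\Bigl(\BA^{\otimes K},\ \lim_{\cI}\ \BC[\Gamma']\otimes_{\BD(S)}\BD(\Gamma^J)\otimes_{\BD(X^{J_0})}\tD^{\otimes J_0}\Bigr),
\]
where $\Gamma^J$ is the fiber product of the $\Gamma_a^{J_a}$ over $S$.

We compute the inner limit. Let $\cI^+$ classify in addition a section $z$ of $\Gamma^J\to S$. Consider on $\cI^+$ the functor
\[
\Lambda(S,z,\Gamma\subset\Gamma')=\BC[\Gamma']\otimes_{\BD(X^{J_0})}\tD^{\otimes J_0},
\]
formed using $z$. The forgetful functor $\cI^+\to\cI$ has a left adjoint, base change to $\Gamma^J$. Precomposition with a left adjoint does not change limits, so the inner limit is $\lim_{\cI^+}\Lambda$.

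Next, $\Lambda$ factors through the functor that forgets $\Gamma$. This functor is a left adjoint too: its right adjoint takes for $\Gamma$ the smallest tuple containing $z$. Finally, the category of triples $(S,z,\Gamma')$ has an initial object, the tautological point over $X^{J_0}\times\prod_{a>0}U^{J_a}$.

So the inner limit is $\wt\BC_J|_W$, where $J=\sqcup J_a$ and $W\subset X^J$ is the disjoint locus. Thus evaluation at the tautological points identifies the source of \eqref{e:op} with
\[
\lim_{(K_a\to J_a)_a}\uFun(\BA^{\otimes K},\wt\BC_J|_W).
\]
This is the target of \eqref{e:op}.
\end{proof}

\section{Proof of the main theorem}\label{s:proof}

\subsection{Functors into a lisse module category}
Let $\BC$ be lisse. For a category $\BT$ put $\cF_\BT=\FactFun(\BP\otimes\BT,\BC)$, and consider
\[
\beta:\cF_\BT\to\Fun(\BT,\BC_x),\qquad\beta(F)=F_x(\one\boxtimes-).
\]
For $F\in\cF_\BT$ let $g_I(F)=\wt F_I\circ\eta_I:\BA^{\otimes I}\otimes\BT\to\wt\BC_I$. We call $F$ \emph{clean} if all $g_I(F)$ are clean. By Proposition \ref{p:universal} and its proof,
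\begin{equation}\label{e:big}
\cF_\BT=\Tot_n\lim_{(K_a\to J_a)_a}\Fun(\BA^{\otimes K}\otimes\BT,\wt\BC_J|_W).
\end{equation}
The components of $F$ are the functors $g_J(F)$, precomposed with $\BA^{\otimes K}\to\BA^{\otimes J}$ and restricted to $W$.

Restrict all the targets in \eqref{e:big} further to $U^J$. The resulting limit classifies module maps from $\BF^\circ\otimes\BT$ to the restriction of $\BC$ to $U$. Now $\BF^\circ\otimes\BT$ is the free module on the constant system $I\mapsto\BT\otimes\BD(U^I)$, and a map out of a constant system is determined by its value at $I=\emptyset$. So this limit is $\Fun(\BT,\BC_x)$, and restriction to $U$ is $\beta$. Applying Lemma \ref{l:clean} to each term of \eqref{e:big}, we get
\begin{equation}\label{e:hom}
\Hom(F,F')=\Hom(\beta F,\beta F')\qquad\text{whenever $F$ is clean.}
\end{equation}

\begin{lm}\label{l:a}
There is a factorization functor $a:\BP\otimes\BC_x\to\BC$ with $\beta(a)=\on{Id}$ and $g_I(a)=h_I$ for all $I$.
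\end{lm}

\begin{proof}
Take $\BT=\BC_x$. The transition and cosimplicial functors in \eqref{e:big} are composed of the following operations, each of which preserves local acyclicity.
\begin{enumerate}
\item[(i)] Precomposition with a functor $\BA^{\otimes K'}\to\BA^{\otimes K}$. This functor is strong because $\BA$ is rigid.
\item[(ii)] Restriction to a smaller open subset.
\item[(iii)] A structure functor $\wt\BC_J\to\wt\BC_{J'}$. This is base change along $\tD^{\otimes J}\to\tD^{\otimes J'}$ followed by a unit functor of $\BC$, which is strong by (L1).
\item[(iv)] The action of $\BA^{\otimes J_1}$. This is the external product with the strong functor $\BA^{\otimes J_1}\otimes\BD(U^{J_1})\to\BA_{J_1}$, followed by the factorization equivalence.
\end{enumerate}
So the locally acyclic functors form a subdiagram of full subcategories. By Lemma \ref{l:clean}, restriction to $U$ embeds it fully faithfully into the diagram that computes $\Fun(\BC_x,\BC_x)$.

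The components of the identity functor in the latter diagram are obtained from the $h_J^\circ$ by (i) and (ii). By (L2) they all lie in the image of the subdiagram. Hence the identity lifts to its limit, and the lift is $a$.
\end{proof}

\begin{pr}\label{p:key}
The functor $\beta$ is an equivalence, with inverse $\alpha(f)=a\circ(\on{Id}\otimes f)$. Equivalently, $\beta:\uFactFun(\BP,\BC)\to\BC_x$ is an equivalence.
\end{pr}

\begin{proof}
Each $\alpha(f)$ is clean and $\beta\alpha=\on{Id}$. By \eqref{e:hom}, $\alpha$ is a fully faithful left adjoint of $\beta$, and its essential image consists of the clean functors. It remains to prove that $\beta$ is conservative.

The category $\BB$ acts on $\cF_\BT$ through $\BP$; write the action as $F\mapsto F^b$. We claim that it preserves clean functors. The objects $b$ that preserve them are closed under tensor products and colimits. So by Lemma \ref{l:B}(a) it suffices to show that $a^b$ is clean for $b=b_{V,L}$.

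The restriction of $\eta_{I\sqcup*}(V'\boxtimes V)$ to $X^I\times\{x\}$ is $\eta_I(V')\otimes\cE_V\in\wt\BP_I\otimes\BH$. Hence the linear extension of $g_I(a^b)$ is the composite
\[
\BA^{\otimes I}\otimes\BC_x\otimes\tD^{\otimes I}
\xrightarrow{\ -\boxtimes V\boxtimes\one\ }
\BA^{\otimes(I\sqcup*)}\otimes\BC_x\otimes\tD^{\otimes I}\otimes\BH
\longrightarrow\wt\BC_I\otimes\BH\xrightarrow{\ \ell_L\ }\wt\BC_I,
\]
where the middle arrow is the restriction of $\bar h_{I\sqcup*}$ to $X^I\times\{x\}$. All three arrows are strong. So $g_I(a^b)$ is locally acyclic, and the claim follows.

Now suppose that $\beta F=0$. For dualizable $b$ and any $f$ we have
\[
\Hom(f,\beta(F^b))=\Hom(\alpha f,F^b)=\Hom((\alpha f)^{b^\vee},F)=0,
\]
where the last equality follows from the claim and \eqref{e:hom}. Thus $F_x(b\boxtimes-)=\beta(F^b)=0$. Dualizable objects generate $\BB$, so $F_x=0$. By \S\ref{sss:strata}, $F$ then vanishes over every stratum, and so $F=0$.
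\end{proof}

\subsection{Full faithfulness}
The bar construction for $\BP\otimes_\BB\BM$ gives an adjunction
\[
\FactFun(\Fact(\BM),\BC)=\Fun_\BB(\BM,\uFactFun(\BP,\BC)).
\]
The unit $\BM\to\uFactFun(\BP,\Fact(\BM))$, followed by $\beta$, is the identity. By Lemma \ref{l:necessary} and Proposition \ref{p:key}, this $\beta$ is an equivalence. So the unit is an equivalence and $\Fact$ is fully faithful.

\subsection{The essential image}

\subsubsection{}
Let $\BC$ be lisse. Put $\BM=\uFactFun(\BP,\BC)$ and $\BC'=\Fact(\BM)$, and let $\epsilon:\BC'\to\BC$ be the counit. We show that each $\epsilon_I$ is an equivalence.

On cores $\epsilon$ is $\beta$, which we use to identify $\BM$ with $\BC_x$. So $\epsilon_I$ is an equivalence over every stratum of $X^I$. By Proposition \ref{p:key}, the composite $\BP\otimes\BM\to\BC'\to\BC$ is $a$. Hence $\wt\epsilon_I\circ\bar h'_I\simeq\bar h_I$, where $h'_I$ is the extended Hecke functor of $\BC'$.

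Both $\bar h'_I$ and $\bar h_I$ are strong. Over a stratum with a set $J$ of distinct points in $U$, the functor $\bar h'_I$ has a section: choose one index in $I$ for each element of $J$, and place unit objects at the other indices. The same then holds for $\bar h_I$. So the right adjoints of both functors are conservative, and by the Barr--Beck theorem they are monadic. The map of monads induced by $\wt\epsilon_I$ is an isomorphism over each stratum, hence an isomorphism. Thus $\wt\epsilon_I$ is an equivalence.

Finally, for any $\BD(X^I)$-module $\BN$, the functor $p^!:\BN\to\wt\BN$ has the left adjoint $p_!$. It is conservative, because over each stratum it is split by the fiber functor of $\BH$. So $\BN$ is the category of modules over the monad $p^!p_!$ on $\wt\BN$, naturally in $\BN$. It follows that $\epsilon_I$ is an equivalence.

\subsubsection{}
It remains to prove \eqref{e:nearby}. Tensoring with the dualizable object $q(L)$ preserves left orthogonality to the objects supported at $x$, and so does $p_!$. Hence
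\[
p_!\bigl(h_{\{1\}}(V\boxtimes m)\otimes q(L)\bigr)=j_!\bigl((V\otimes\kappa(L))\boxtimes m\bigr).
\]
Over $x$ the functor $p_!$ is $C_\bullet$. So the fiber at $x$ of the left-hand side is $b_{V,L}\otimes m$. This completes the proof of Theorem \ref{t:main}.\qed

\subsection{Complements}

\begin{ex}\label{ex:1}
Condition (L1) can fail, for every nonzero $\BA$. Apply Lemma \ref{l:comm} to $\BQ'=(\BA\otimes\BD(U))\times\BD(x)$. This gives a factorization $\BA$-module category $\BC$ with core $\Vect$. Since $\BC_{\{1\}}$ is a $\BQ'$-algebra, it is the product of its restrictions to $U$ and to $x$. If the unit $u:\BD(X)\to\BC_{\{1\}}$ were strong, we would get
\[
\Hom(j_*\omega_U,i_*\sfe[1])=\Hom(uj_*\omega_U,i_*\sfe[1])=0,
\]
which is false.
\end{ex}

\begin{ex}\label{ex:2}
Condition (L1) does not imply (L2). Take the de Rham context and $G=\bG_m$. In \eqref{e:Q}, replace $\BB$ by $k(s)\Mod$ and define $\Phi$ by the connection $d+s\,dt/t$. The resulting module category satisfies (L1), by the same proof.

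Let $V$ be the standard character. The right-hand side of \eqref{e:nearby} can be computed after applying $\Xi$, which is strong and is the identity over $x$. It vanishes for all $L$, because the twist of $L$ by $t^s$ has no de Rham cohomology on the punctured disc over $k(s)$. If the module category were lisse, the invertible object $\cE_V$ would therefore act by zero on its nonzero core.
\end{ex}

\begin{rem}
For reductive $G$ it suffices to check (L2) on one faithful self-dual representation $V$, that is, for the functors $c\mapsto h_I^\circ(V^{\boxtimes I}\boxtimes c)$ with $I$ arbitrary. Indeed, restriction to diagonals gives locally acyclic extensions for external products of positive tensor powers of $V$. By Lemma \ref{l:clean} these extensions are functorial, so they pass to direct summands. This covers all irreducible objects of $\Rep(G)^{\otimes I}$, and Lemma \ref{l:adj}(a) applies.
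\end{rem}

\appendix

\section{Sheaves on the blow-up}\label{a:blowup}

We prove Proposition \ref{p:blowup}.

\subsection{The algebra structure}
Restriction from $\BK$-modules to $\BK_U$-modules has a left adjoint. It regards a $\BK_U$-module as a $\BK$-module, and its counit is $j_*$. Restriction of commutative algebras also has a left adjoint $\BY\mapsto\BY_!$, and there is a natural map of modules
\[
\BK\sqcup_{\BK_U}\BY\to\BY_!.
\]
If $\BY$ is free on $\BN$, both sides are $\BK\oplus\bigoplus_{n>0}\Sym^n\BN$. Both sides commute with sifted colimits, so the map is always an equivalence. Taking $\BY=\BD(U)$ gives the algebra structure on $\tD$. The restrictions of the pushout to $U$ and to $x$ are as stated. This proves (a).

\subsection{Orthogonality}
Tensor everything with $\BT$ and evaluate on a scheme, so that we are dealing with DG categories. Define an exact functor $\Theta$, from the part of $\BT\otimes\BK$ over $x$ to its part over $U$, by
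\[
\Hom(m,\Theta n)=\Hom(j_*m,i_*n[1]).
\]
It need not be continuous. By recollement, $\BT\otimes\BK$ is the category of triples $(m,n,m\to\Theta n)$. An exact functor out of it is a triple $(f_U,f_x,f_U\Theta\to f_x[1])$, and it is continuous if and only if $f_U$ and $f_x$ are. Comparing universal properties, we see that the pushout $\BT\otimes\tD$ is the category of triples $(m',n,m'\to\kappa\Theta n)$.

Hence $\Hom(c\boxtimes\one,i_*n)$ is the fiber of
\[
\Hom(c\boxtimes\one,n)\to\Hom(c\boxtimes\omega_U,\kappa\Theta n)=\Hom(c\boxtimes\one,\cT\otimes\Theta n).
\]
Here $\cT=\kappa^R(\omega_U)\in\BK_U$ is the image under $\on{Id}\otimes\kappa$ of the regular representation $\cO(H)\in\BH\otimes\BH$. We have used the projection formula for $\kappa$, which holds because $\BH$ is rigid.

For a compact constructible object $\cG$ of $\BH$ or of $\BK_U$, let $[\cG,-]$ be the right adjoint of $c\mapsto c\boxtimes\cG$. It is continuous by (V3). We must show that $[\one,n]\to[\one,\cT\otimes\Theta n]$ is an isomorphism.

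Write $\cO(H)$ as the union of its finite-dimensional subrepresentations $\cO_\nu$ containing the constants, and let $\cT_\nu$ be their images. The objects $\cT_\nu$ are dualizable and constructible. The triangle $i_*i^!j_!\to j_!\to j_*$ and (V3) give
\[
[\one,\cT_\nu\otimes\Theta n]=[\cT_\nu^\vee,\Theta n]=[i^!j_!\cT_\nu^\vee,n]=[\one,(i^!j_!\cT_\nu^\vee)^\vee\otimes n].
\]
By (H3), the object $(i^!j_!\cT_\nu^\vee)^\vee\in\BH$ is the cohomology of the second copy of $H$ with coefficients in $\cO_\nu$. The colimit of these objects is the cohomology of the regular representation, which is $\one$, generated by the constants. This proves (b).

\subsection{The left adjoint}
A linear functor $\tD\to\BY$ is a pair consisting of a functor $f:\BH\to\BY$ and a functor $y:\Vect\to\BY|_U$, with an isomorphism $f|_U\simeq\kappa(-)\otimes y$. Suppose that the values of $f$ are left orthogonal to the objects supported at $x$. Then natural transformations out of this linear functor are the same as natural transformations out of its restriction to $U$.

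Let $p_!$ be given by the pair $(j_!\kappa,\omega_U)$. The preceding observation applies to $p_!$ by (V3). It applies to $\on{Id}_{\tD}$, given by $(q,\omega_U)$, by part (b), since $q$ sends compact objects to dualizable ones. So the identity transformation over $U$ extends uniquely to a unit $\on{Id}\to p^!p_!$. The counit is given by $j_!\omega_U\to\omega_X$.

The triangle identities concern endomorphisms of $p_!$ and of $p^!$. These are determined by their restrictions to $U$; for $p^!$ this is again (b). Over $U$ the identities are obvious. This proves (c).\qed

\section{The stack of local systems}\label{a:LS}

We prove Proposition \ref{p:LS}. Below, $\BZ$ is a symmetric monoidal DG category, and functors out of categories of representations are symmetric monoidal.

\subsection{The general linear group}
An object $E\in\BZ$ is \emph{wedge-finite of dimension $n$} if $\Lambda^nE$ is invertible and $\Lambda^{n+1}E=0$. By a theorem of Iwanari \cite[\S3]{I}, evaluation on the standard representation identifies the space of functors $\Rep(\GL_n)\to\BZ$ with the space of such objects.

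\subsubsection{The reductive part}
Let $L_\lambda$ run over the irreducible representations of $H^{\red}$. Let $E=\bigoplus_\lambda E_\lambda\otimes L_\lambda$ be wedge-finite of dimension $n$ in $\BZ\otimes\Rep(H^{\red})$. Its underlying object of $\BZ$ is a sum $\bigoplus_\mu E_\mu$, in which $E_\lambda$ occurs $\dim L_\lambda$ times. The object
\[
\Lambda^n\Bigl(\bigoplus_\mu E_\mu\Bigr)=\bigoplus_{\sum a_\mu=n}\ \bigotimes_\mu\Lambda^{a_\mu}E_\mu
\]
is invertible. So this direct sum decomposes the unit object, and gives $\BZ=\prod_{(a_\mu)}\BZ_{(a_\mu)}$.

In $\BZ_{(a_\mu)}$ every $\Lambda^{a_\mu}E_\mu$ is invertible, and the vanishing of $\Lambda^{n+1}E$ forces $\Lambda^{a_\mu+1}E_\mu=0$. So on each nonzero factor the $E_\lambda$ are wedge-finite, of dimensions $n_\lambda$ with $\sum n_\lambda\dim L_\lambda=n$. Conversely, such data give a wedge-finite $E$. Therefore
\[
\BA_1:=\coHom(\Rep(\GL_n),\Rep(H^{\red}))=\prod_M\Rep(M),\qquad M=\prod_\lambda\GL_{n_\lambda},
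\]
where the first product runs over all such collections $(n_\lambda)$.

\subsubsection{The unipotent part}
By (H2) we have $\BB=\coHom(\BA_1,\Rep(\bG_a))$. The category $\BZ\otimes\Rep(\bG_a)$ is the full monoidal subcategory of $\BZ\otimes\Rep(\mathbb Z)$ formed by the pairs $(z,g)$ with $z[(g-1)^{-1}]=0$. Functors $\BA_1\to\BZ\otimes\Rep(\mathbb Z)$ are the same as functors to $\BZ$ from
\[
\BA_1\otimes_{\BA_1\otimes\BA_1}\BA_1=\prod_M\QCoh(M/M).
\]
Hence $\BB$ is the quotient of this category by the ideal generated by the objects $V[(g-1)^{-1}]$, $V\in\Rep(M)$. Their supports cover exactly the non-unipotent locus. Localizing subcategories of $\QCoh(M)$ are determined by their supports \cite{N}, and the structure sheaf of $M/M$ is a summand of the direct image of $\cO_M$. So the ideal consists of all direct images from that open locus, and
\[
\BB=\prod_M\QCoh\bigl((M/M)^\wedge_{\on{unip}}\bigr).
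\]
For $\BZ=\QCoh(S)$, right t-exactness means that the $E_\lambda$ are vector bundles. The same calculation thus identifies $\LS^{\on{restr}}_{\GL_n}(D^\circ)$ with $\bigsqcup_M(M/M)^\wedge_{\on{unip}}$. This proves the proposition for $\GL_n$.

\subsection{The general case}
Embed $G$ into some $\GL_n$ so that $Y=\GL_n/G$ is quasi-affine \cite[Lemma 3.1]{T}. Choose an equivariant open embedding of $Y$ into an affine variety $\overline Y=\on{Spec}R$.

By Lemma \ref{l:B}(b), $\coHom(\QCoh(\overline Y/\GL_n),\BH)$ is the category of $R^\natural$-modules in $\QCoh(\LS^{\on{restr}}_{\GL_n}(D^\circ))$. The algebra $R^\natural$ is connective, because $R$ is a geometric realization of free algebras on connective objects and $C_\bullet$ is right t-exact. So this category is $\QCoh(\mathcal Y)$, where $\mathcal Y$ is the relative spectrum of $R^\natural$. By the same lemma, $\mathcal Y(S)$ is the space of right t-exact functors $\QCoh(\overline Y/\GL_n)\to\QCoh(S)\otimes\BH$. The fiber functor of $\BH$ gives a map $\mathcal Y\to\overline Y/\GL_n$.

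Finally, $\Rep(G)$ is the quotient of $\QCoh(\overline Y/\GL_n)$ by the ideal of complexes supported off $Y$. The fiber functor $\BZ\otimes\BH\to\BZ$ is conservative. So a functor to $\BZ\otimes\BH$ kills this ideal if and only if its composite with the fiber functor does. It follows that $\LSr$ is the open preimage of $Y/\GL_n$ in $\mathcal Y$, and that
\[
\coHom(\Rep(G),\BH)=\QCoh(\mathcal Y)\otimes_{\QCoh(\overline Y/\GL_n)}\Rep(G).
\]
This category and $\QCoh(\LSr)$ are both the category of modules in $\QCoh(\mathcal Y)$ over the pullback of the direct image of $\cO_{Y/\GL_n}$.\qed

\end{document}
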